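# Coherent sheaves on henselian schemes: Theorems A and B, GAGA, and monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Noetherian henselian pairs for which Cartan's Theorems A and B hold, and all proper schemes over such pairs for which the henselian existence theorem holds. The answer does not depend on the characteristic. In particular all three statements fail in characteristic $p$, which answers a question of Devadas. We then prove an existence theorem that is always valid: a coherent sheaf is algebraizable if and only if finitely many local systems attached to it are constant. Finally, we determine the degrees in which algebraizable sheaves have cohomology on affine henselian schemes with special fibre of finite type over a field, and we do the same for the structure sheaf of a henselian affinoid of characteristic zero.

## 1. Introduction

Let $(A,I)$ be a Noetherian henselian pair and $S$ a proper $A$-scheme. Put $Z=V(I\mathcal O_S)$, and let $X=S^h$ be the henselization of $S$ along $Z$. Its underlying space is $Z$. For an affine open $\operatorname{Spec}B\subset S$, its ring of sections over $V(IB)$ is the henselization $B^h$ along $IB$. When $S=\operatorname{Spec}A$ we write $X=\operatorname{Sph}A$.

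A sheaf on $X$ is *quasi-coherent* (resp. *coherent*) if it is locally the sheaf $\widetilde M$ associated with a module (resp. a finite module) over some $B^h$. A coherent sheaf is *algebraizable* if it is the pullback $\mathcal G^h$ of a coherent sheaf $\mathcal G$ on $S$.

### Previous results

Greco and Strano [GS] asserted that every quasi-coherent sheaf on $\operatorname{Sph}A$ is globally generated (Theorem A) and acyclic (Theorem B).

In characteristic zero, de Jong [dJ] gave a counterexample, and showed that $H^1(\mathcal O)\neq0$ on the henselian projective line. Gongyo, Kato and Uchiba [GKU] proved that $H^1(\mathcal O)\ne0$ for flat affine families with a positive-dimensional special fibre over a domain of characteristic zero. They also proved this for positive-dimensional henselian affinoids of characteristic zero.

In characteristic $p$ the known results were positive. De Jong [dJ] proved that the sheaves $\widetilde M$ are acyclic. Devadas [D2] proved that $H^q(S,\mathcal G)=H^q(X,\mathcal G^h)$, and left open whether every coherent sheaf on $X$ is algebraizable [D2, §1.1]. Theorem A for finitely presented sheaves in characteristic $p$ is asserted in [D1, Theorem 3.2.8]. We shall see that this assertion is false.

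In all characteristics, coherent subsheaves of algebraizable sheaves are algebraizable. This is due to Kato [K] over valuation rings and to Devadas [D2] in general.

### New results

**Theorem 1.** *The following are equivalent.*

1. *Every coherent sheaf on $X$ is algebraizable.*
2. *Every irreducible component of $S$ that is not contained in $Z$ has only one closed point.*

*If $S=\operatorname{Spec}A$, they are also equivalent to each of the following.*

3. *Every quasi-coherent sheaf on $X$ is globally generated.*
4. *$H^q(X,\mathcal F)=0$ for every quasi-coherent $\mathcal F$ and every $q>0$.*
5. *The map $\operatorname{Pic}X\to\operatorname{Pic}(A/I)$ is injective.*

For example, the existence theorem fails for $\mathbb P^1$ over $\mathbb F_p[[\pi]]$, and Theorems A and B fail for the henselian affine line over that ring.

The next theorem identifies the obstruction. For $y\in S$, let $\overline S_y$ be the normalization of $\overline{\{y\}}$ in an algebraic closure of $\kappa(y)$. Let $\overline Z_y\subset \overline S_y$ be the preimage of $Z$, with its Zariski topology. In §5 we attach to each coherent sheaf $\mathcal F$ on $X$ a locally constant sheaf $\mathbb L_y(\mathcal F)$ of $\mathcal O^{sh}_{S,y}$-modules on $\overline Z_y$.

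Cover $X$ by finitely many opens $\operatorname{Sph}B_j^h$ on which $\mathcal F=\widetilde{M_j}$. Let $\operatorname{Ass}_S\mathcal F$ be the finite set of images in $S$ of the associated primes of the $M_j$.

**Theorem 2 (existence theorem).** *For a coherent sheaf $\mathcal F$ on $X$, the following are equivalent.*

1. *$\mathcal F$ is algebraizable.*
2. *$\mathbb L_y(\mathcal F)$ is constant for all $y\in S$.*
3. *$\mathbb L_y(\mathcal F)$ is constant for all $y\in\operatorname{Ass}_S\mathcal F$.*

*Suppose that $A$ is excellent, $S$ is integral with generic point $\xi$, and $\mathcal F$ is torsion-free over $\mathcal O_S$. Then $\mathbb L_\xi(\mathcal F)$ descends to the preimage of $Z$ in a finite normal cover of $S$. The sheaf $\mathcal F$ is algebraizable if and only if the descended local system has finite monodromy.*

This accounts for the role of the characteristic. An extension of $\mathcal O$ by $\mathcal O$ has monodromy in the additive group of a field, and in characteristic $p$ finitely generated subgroups of that group are finite. A line bundle can have infinite monodromy in any characteristic.

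We next treat the cohomology of algebraizable sheaves on $X=\operatorname{Sph}A$. For a finite $A$-module $M$, let $\mathcal P(M)$ be the set of minimal primes $P$ of $\operatorname{Supp}M$ with $I\not\subset P$ and $\operatorname{char}\kappa(P)=0$. Put
$$Z_M=\bigcup_{P\in\mathcal P(M)}V(I+P).$$

**Theorem 3.**

(a) *$H^1(X,\widetilde M)=0$ if and only if $A/P$ is local for every $P\in\mathcal P(M)$. In that case all higher cohomology of $\widetilde M$ vanishes.*

(b) *If $(A/I)_{\rm red}$ is of finite type over a field, then for $q\geq1$*
$$H^q(X,\widetilde M)\neq0\iff q\le\dim Z_M .$$

(c) *In general, suppose that $Z_M$ is finite-dimensional and has cohomological dimension $c\geq1$ for sheaves of $\mathbb Q$-vector spaces. Then $c$ is the largest degree in which $\widetilde M$ has cohomology.*

**Theorem 4.** *Let $V$ be a henselian valuation ring of height one with fraction field $k$. Let $\mathcal A$ be a henselian affinoid $k$-algebra of dimension $d\ge1$, and $\mathcal X$ its Zariski–Riemann space with the rigid structure sheaf.*

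(a) *There is a line bundle on $\mathcal X$ that is not associated with any $\mathcal A$-module.*

(b) *If $\operatorname{char}k=0$, then $H^q(\mathcal X,\mathcal O)\ne0$ exactly for $0\le q\le d$.*

Theorems 1–3 concern Noetherian pairs. Corollary 7.1 extends the non-Noetherian theorem of [GKU] to every degree up to the fibre dimension.

### An example

Let $k$ be any field, and put
$$B=k[[\pi]][x,y]/(y^2+x(1-x)y-\pi),\qquad K=\operatorname{Frac}B,\qquad X=\operatorname{Sph}(B^h,\pi).$$
The ring $B$ is regular, and $Z$ consists of two lines meeting at $x=0$ and at $x=1$. The opens $U_0=D(x)$ and $U_1=D(1-x)$ of $Z$ are connected. Hence each $\mathcal O(U_i)\otimes_BK$ is a field algebraic over $K$.

The intersection $U_0\cap U_1$ has two components. Let $\mathcal L$ be the line bundle with transition function $1$ on one component and $1+\pi$ on the other. If $(u_0,u_1)$ is a section of $\mathcal L$, then $u_1$ and $(1+\pi)u_1$ both have the same minimal polynomial over $K$ as $u_0$. Since $1+\pi$ is not a root of unity, comparing constant terms gives $u_0=u_1=0$.

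So $H^0(X,\mathcal L)=0$, although $\mathcal L/\pi\mathcal L$ is trivial. It follows that $H^1(X,\mathcal L)\supset B/\pi B\ne 0$. Thus Theorems A and B both fail, in any characteristic.

### Credits

The use of absolute integral closures and of constant sheaves on $Z$ goes back to de Jong's counterexample [dJ]. Our quadratic equation is a variant of the one in [GKU]. The example resembles the non-algebraic definable line bundles of [BBT, Example 3.2].

## 2. Preliminaries

We use the following standard facts.

**(F1)** The map $B\to B^h$ is a filtered colimit of étale maps and is an isomorphism modulo each $I^n$. Henselization preserves Noetherianity and commutes with integral base change [St, 0A02, 0AGV, 0DYE]. The stalk $\mathcal O_{X,x}$ is the henselization of $\mathcal O_{S,x}$ along $I$, and is a local ring.

For any henselian pair, $M\mapsto\widetilde M$ is exact and fully faithful, and $\Gamma(\widetilde M)=M$ [GKU, §2]. A quasi-coherent sheaf on $X$ killed by $I^n$ is a quasi-coherent sheaf on the scheme $V(I^n\mathcal O_S)$.

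**(F2)** For every étale sheaf of sets $\mathcal S$ on $S$ we have $\Gamma(S,\mathcal S)=\Gamma(Z,\mathcal S|_Z)$. Restriction identifies the finite étale covers of $S$ and of $Z$ [St, 0A0C, 0GS2]. In particular, $Z$ is connected if $S$ is. All closed points of $S$ lie in $Z$.

**(F3)** If an $A$-module $M$ is killed by a prime number, then $\widetilde M$ is acyclic on $\operatorname{Sph}A$ ([dJ]; [D1, Theorem 3.2.6]).

The next lemma is [D2, Theorem 4.3.1]. We include a short proof.

**Lemma 2.1.** *If $\mathcal G$ is coherent on $S$, every coherent subsheaf $\mathcal F\subset\mathcal G^h$ is algebraizable.*

*Proof.* By descent, the coherent subsheaves of pullbacks of $\mathcal G$ form an étale sheaf of sets $\mathcal S$ on $S$. Locally, $\mathcal F$ comes from a finitely generated submodule of $\mathcal G(B)\otimes_BB^h$. This submodule is defined over an étale neighbourhood of $V(IB)$, so it gives a section of $\mathcal S|_Z$ over $V(IB)$.

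The germ of this section at a geometric point over $x$ is $\mathcal F_x\otimes\mathcal O^{sh}_{S,x}$, so the local sections glue. By (F2) they come from a subsheaf $\mathcal G_1\subset\mathcal G$. Faithful flatness of $\mathcal O_{X,x}\to\mathcal O^{sh}_{S,x}$ gives $\mathcal G_1^h=\mathcal F$. ∎

For a locally closed subset $Y$ and an abelian group $E$, we write $E_Y$ for the constant sheaf on $Y$, extended by zero. For a cover by two opens, $\partial$ denotes the Mayer–Vietoris boundary map.

## 3. A Galois projector

In this section $X=\operatorname{Sph}A$. Fix:

- a prime $P$ with $I\not\subset P$, and its residue field $K=\kappa(P)$;
- an irreducible closed set $W\subset V(I+P)$, with generic point $\eta$;
- an element $g\in A$ that vanishes somewhere, but not everywhere, on $W$.

Put $U=D(g)\subset X$. For $a\in I$ and $h=g^n$, Hensel's lemma gives a unique $\omega\in I\mathcal O(U)$ with
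$$\omega^2+h\omega=a .$$

**Proposition 3.1.** *One can choose $a$ and $n$ so that the following hold.*

(i) *There are a $\mathbb Q$-vector space $E$ and a morphism $\mu:\mathcal O_X^\times\to E_{U\cap W}$ with $\mu(1+\omega/h)\neq0$.*

(ii) *If $\operatorname{char}K=0$, there is a $K$-linear morphism $\lambda:\widetilde K\to K_{U\cap W}$ with $\lambda(2\omega+h)=1$.*

*Proof.* Let $x_1,\dots,x_r$ be the generic points of $W\setminus U$. Since $W$ is irreducible, the group of sections of $E_{U\cap W}$ over an open $\Omega$ is $E$ if $\emptyset\ne\Omega\cap W\subset U$, and is $0$ otherwise. So for any abelian sheaf $\mathcal H$, a homomorphism $\mathcal H_\eta\to E$ that kills the images of all $\mathcal H_{x_i}$ defines a morphism $\mathcal H\to E_{U\cap W}$.

The $K$-algebra $\mathcal O_{X,\eta}\otimes_AK$ is nonzero and ind-étale. Choose an $A$-algebra map $\varphi:\mathcal O_{X,\eta}\to K^s$ to a separable closure of $K$. Let $D_i\subset K^s$ be the image of $\mathcal O_{X,x_i}$, and put $K_i=\operatorname{Frac}D_i\supset K$.

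*Step 1: valuations.* The ring $D_i$ is a Noetherian local domain, and $g$ is a nonzero element of its maximal ideal. Choose a discrete valuation ring $R_i$ of $K_i$ dominating $D_i$ [St, 00PH], with normalized valuation $v_i$. Then $R_i^0=R_i\cap K$ is a discrete valuation ring. Let $\varpi_i$ be a uniformizer of $R_i^0$.

We claim that $v_i(K^\times)=\mathbb Z$. Any element of $D_i$ comes from an étale $A$-algebra $A'$ mapping to $\mathcal O_{X,x_i}$. Localize $A'\otimes_AR_i^0$ at the preimage of the maximal ideal of $R_i$. The result is a discrete valuation ring with uniformizer $\varpi_i$, and it maps locally to $R_i$. So each nonzero element of $D_i$ is a unit of $R_i$ times a power of $\varpi_i$. This proves the claim.

*Step 2: choice of $a$ and $n$.* The valuations $v_i|_K$ have distinct centres $x_i$. By weak approximation there are $c_1,c_2\in A\setminus P$ with $v_i(c_1/c_2)=1$ for all $i$. Take $a_0\in I\setminus P$ and set $a=a_0^2c_1c_2$. Then every $v_i(a)$ is odd. Choose $n$ with $2v_i(h)>v_i(a)$ for all $i$.

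The polynomial $T^2+hT-a$ has no root $t$ in $K_i$. Indeed, $v_i(t)\ge v_i(h)$ would give $v_i(a)\ge2v_i(h)$, and $v_i(t)<v_i(h)$ would give $v_i(a)=2v_i(t)$.

Hence $w=\varphi(\omega)$ is quadratic over $K$, with conjugate $-w-h$. The corresponding character $\chi:G=\operatorname{Gal}(K^s/K)\to\{\pm1\}$ is nontrivial on every subgroup $\operatorname{Gal}(K^s/K_i)$.

*Step 3: projection.* On any discrete $\mathbb Q[G]$-module define
$$e(u)=\int_G\chi(\gamma)\,\gamma u\;d\gamma .$$
This is a finite average. If $u$ is fixed by some $\gamma$ with $\chi(\gamma)=-1$, then $e(u)=e(\gamma u)=-e(u)$. So $e$ kills the invariants of each $\operatorname{Gal}(K^s/K_i)$.

For (i), take $E=(K^s)^\times\otimes\mathbb Q$ and let $\mu$ be defined by $e\circ\varphi$. Then
$$\mu(1+\omega/h)=\frac{w+h}{-w}\otimes\frac12 .$$
The element $-w/(w+h)$ is nonzero and lies in the maximal ideal of the local ring $\varphi(\mathcal O_{X,\eta})$. It is therefore not a root of unity, and the displayed element is nonzero.

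For (ii), note that $2\omega+h$ is a unit, so $2w+h\ne0$. On $K^s$ the operator $e$ is a $K$-linear projection onto $K\cdot(2w+h)$. Let $\lambda$ be defined by $u\mapsto e(\varphi(u))/(2w+h)$. ∎

Suppose now that $A/P$ is not local. The set $V(I+P)$ is connected by (F2), and has at least two closed points. Irreducible closed sets that each have a single closed point are disjoint unless those points agree. So some irreducible component $W$ of $V(I+P)$ contains two closed points $z_0,z_1$.

Choose $b\in A$ with $b(z_0)=0$ and $b(z_1)=1$, and take $g=b(1-b)$. The opens $D(b)$ and $D(1-b)$ cover $X$ and meet in $U$. Both meet $W\setminus U$, so $E_{U\cap W}$ has no nonzero section on either. Therefore
$$\partial:E\longrightarrow H^1(X,E_{U\cap W})\quad\text{is injective.}\tag{3.1}$$

**Corollary 3.2.** *If $I\not\subset P$ and $A/P$ is not local, there is a line bundle $\mathcal L$ on $X$ that has infinite order in $\operatorname{Pic}X$, is trivial modulo $I$, and is trivial on the nonempty open $D(b)$.*

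*Proof.* Use the transition function $1+\omega/h$ on $D(b)\cap D(1-b)$. By Proposition 3.1(i) and (3.1), $\mu$ sends the class of this bundle to a nonzero element of a $\mathbb Q$-vector space. ∎

## 4. Proof of Theorem 1

**Condition (2) implies (1), (3) and (4).** Let $\mathcal J\subset\mathcal O_S$ be the ideal of $I$-power torsion. Then $V(\mathcal J)$ is the union of the components of $S$ not contained in $Z$. By (2), it is a finite disjoint union of schemes with one closed point. Each of these is the spectrum of a local ring $C$, and $C$ is finite over $A$ by properness.

The only open neighbourhood of the closed point of $\operatorname{Sph}C$ is the whole space. So every sheaf on $\operatorname{Sph}C$ is acyclic, and every quasi-coherent sheaf on it comes from a $C$-module.

Let $\mathcal F$ be coherent on $X$. The sheaf $\mathcal J\mathcal F$ is killed by a power of $I$. By Artin–Rees, the map
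$$\mathcal F\longrightarrow\mathcal F/\mathcal J\mathcal F\oplus\mathcal F/I^n\mathcal F$$
is injective for large $n$. Both summands are algebraizable, so Lemma 2.1 gives (1).

Now let $S=\operatorname{Spec}A$ and let $\mathcal F$ be quasi-coherent. Then $\mathcal J\mathcal F$ is a quasi-coherent sheaf on an affine scheme $V(I^n)$. Thus $\mathcal J\mathcal F$ and $\mathcal F/\mathcal J\mathcal F$ are both acyclic and globally generated. The same follows for $\mathcal F$, which gives (3) and (4).

**The affine case.** Let $S=\operatorname{Spec}A$, and let $\mathcal L$ be a line bundle with $\mathcal L/I\mathcal L\cong\mathcal O_Z$. If $\mathcal L$ is globally generated, or if $H^1(X,I\mathcal L)=0$, then $\Gamma(X,\mathcal L)\to A/I$ is surjective. A lift of $1$ then trivializes $\mathcal L$ by Nakayama's lemma.

So each of (1), (3) and (4) implies (5). By Corollary 3.2, (5) implies (2). The argument also shows that the bundle of Corollary 3.2 is not globally generated.

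**Condition (1) implies (2) for proper $S$.** Condition (1) passes to closed subschemes, by pushing sheaves forward. So assume that $S$ is integral, that $Z\ne S$, and that $S$ has at least two closed points. We must find a non-algebraizable coherent sheaf.

If $S$ is finite over $A$, the affine case applies. Otherwise the fibre over some maximal ideal of $A$ contains an integral closed curve $W$, and $W\subset Z$. Let $\eta$ be its generic point.

Choose a prime $\mathfrak p$ of $\mathcal O_{S,\eta}$ maximal among the primes not containing $I$. All nonzero primes of the Noetherian local domain $\mathcal O_{S,\eta}/\mathfrak p$ contain a fixed nonzero element, so this domain has dimension one. Replace $S$ by the closure of $\mathfrak p$. Then $Z\ne S$, and $W$ is an irreducible component of $Z$.

Choose an affine open $\operatorname{Spec}B\subset S$ that meets $Z$ in a nonempty open subset $W^\circ$ of $W$. Let $P$ be a minimal prime of $B^h$ contained in $\eta$. By flatness it lies over $(0)\subset B$, so $IB^h\not\subset P$. The ring $B^h/P$ is not local, because its spectrum contains the curve $W^\circ$ as a closed subset.

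Corollary 3.2 gives a line bundle $\mathcal L$ on $\operatorname{Sph}B^h$ that is not globally generated and is trivial outside a finite set $T\subset W^\circ$ of closed points. The set $T$ is closed in $Z$. Glue $\mathcal L$ to the trivial bundle on $Z\setminus T$. The resulting line bundle on $X$ is not algebraizable, since the restriction of an algebraizable sheaf to $\operatorname{Sph}B^h$ is globally generated. ∎

## 5. Proof of Theorem 2

### Construction of the local systems

Fix $y\in S$. Let $\bar\kappa$ be the function field of $\overline S_y$, and $\kappa^s\subset\bar\kappa$ the separable closure of $\kappa(y)$. Let $R=\mathcal O^{sh}_{S,y}$, with maximal ideal $\mathfrak m$ and residue field $\kappa^s$. We write $C(T,E)$ for the set of locally constant maps $T\to E$.

The scheme $\overline S_y$ is a limit of integral schemes finite over $\overline{\{y\}}$. By (F2), $\overline Z_y$ is nonempty and connected.

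Every monic polynomial over a local ring of $\overline S_y$ splits, so these local rings are henselian. For $z\in\overline Z_y$ over $x\in Z$, the map $\mathcal O_{S,x}\to\mathcal O_{\overline S_y,z}\subset\bar\kappa$ therefore extends canonically to $\mathcal O_{X,x}$. Since $\mathcal O_{X,x}$ is ind-étale over $\mathcal O_{S,x}$, the extension lands in $\kappa^s$ and lifts uniquely to an $\mathcal O_{S,x}$-algebra map
$$\rho_z:\mathcal O_{X,x}\longrightarrow R .$$

Let $\operatorname{Spec}B\subset S$ be an affine open, let $U=V(IB)$, and let $\overline U\subset\overline Z_y$ be the preimage of $U$. If $y\notin\operatorname{Spec}B$, then $\overline U$ is empty.

**Lemma 5.1.** *Suppose $y\in\operatorname{Spec}B$. The $\rho_z$ define a map $B^h\to C(\overline U,R)$. For $\Lambda=R/\mathfrak m^n$, the induced map $B^h\otimes_B\Lambda\to C(\overline U,\Lambda)$ is an isomorphism.*

*Proof.* Let $\operatorname{Spec}\overline B$ be the preimage of $\operatorname{Spec}B$ in $\overline S_y$. By (F1), $\overline B^h=B^h\otimes_B\overline B$. The local rings of $\operatorname{Sph}\overline B^h$ are the rings $\overline B_z$, since these are already henselian. So the sheaf associated with the module $\overline B^h\otimes_{\overline B}\bar\kappa$ is the constant sheaf $\bar\kappa$. Taking global sections gives
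$$B^h\otimes_B\bar\kappa=C(\overline U,\bar\kappa).\tag{5.1}$$

Let $B'$ be an étale $B$-algebra mapping to $B^h$. It is finitely generated, so by (5.1) the induced map $B'\to\bar\kappa$ is locally constant in $z$. Hence so is its lift $B'\to R$. This proves the first assertion.

The second map is a map of flat modules over the Artinian local ring $\Lambda$. By (5.1) it is bijective after tensoring with $\bar\kappa$, hence bijective modulo $\mathfrak m$. It is therefore bijective. ∎

We obtain a morphism of ringed spaces $\rho:(\overline Z_y,R)\to X$, where $R$ is viewed as a constant sheaf. Define
$$\mathbb L_y(\mathcal F)=\rho^*\mathcal F .$$

Suppose $\mathcal F|_U=\widetilde M$. A presentation matrix of $M$ becomes constant on each member of a finite open partition of $\overline U$. So $\mathbb L_y(\mathcal F)$ is locally constant, and Lemma 5.1 gives
$$\Gamma\big(\overline U,\mathbb L_y(\mathcal F)/\mathfrak m^n\big)=M\otimes_{B^h}C(\overline U,\Lambda)=M\otimes_B\Lambda .\tag{5.2}$$

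### The equivalence

If $\mathcal F=\mathcal G^h$, then $\mathbb L_y(\mathcal F)$ is constant with value $\mathcal G_y\otimes R$. So (1) implies (2). Clearly (2) implies (3).

Assume (3). Fix $y\in\operatorname{Ass}_S\mathcal F$ and $n\ge1$. Put $\Lambda_0=\mathcal O_{S,y}/\mathfrak m_y^n$, let $\iota:\operatorname{Spec}\Lambda_0\to S$ be the natural map, and set
$$\mathcal F_{y,n}=\mathcal F\otimes(\iota_*\Lambda_0)^h,\qquad N=\Gamma(X,\mathcal F_{y,n}).$$
The module of sections of $\mathcal F_{y,n}$ over $U$ is $M\otimes_B\Lambda_0$ if $y\in\operatorname{Spec}B$, and is $0$ otherwise.

The ring $\Lambda$ is a nonzero free $\Lambda_0$-module. By (5.2),
$$\mathcal F_{y,n}\otimes_{\Lambda_0}\Lambda=\rho_*\big(\mathbb L_y(\mathcal F)/\mathfrak m^n\big).$$
The sheaf $\mathbb L_y(\mathcal F)/\mathfrak m^n$ is constant, say with value $E$. Global sections on the Noetherian space $X$ commute with direct sums, and $\overline Z_y$ is connected. Hence $N\otimes_{\Lambda_0}\Lambda=E$.

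Consider the natural map $(\iota_*N)^h\to\mathcal F_{y,n}$. Over $U$, after tensoring with $\Lambda$, it becomes the isomorphism
$$C(\overline U,\Lambda)\otimes_\Lambda E\longrightarrow C(\overline U,E).$$
So $\mathcal F_{y,n}\cong(\iota_*N)^h$.

We claim that for large $n$ the map
$$\mathcal F\longrightarrow\bigoplus_{y\in\operatorname{Ass}_S\mathcal F}\mathcal F_{y,n}$$
is injective. By primary decomposition, each $M_j$ embeds in a finite sum of coprimary quotients $M'$. Let $y\subset B_j$ be the prime below the associated prime of $M'$. Then a power of $y$ kills $M'$, and the elements of $B_j\setminus y$ act injectively on $M'$. So $M'$ embeds in $M'\otimes_{B_j}\mathcal O_{S,y}/\mathfrak m_y^n$ for large $n$. This proves the claim.

Thus $\mathcal F\subset\mathcal G^h$ for some quasi-coherent sheaf $\mathcal G$ on $S$. Write $\mathcal G$ as the filtered union of its coherent subsheaves $\mathcal G_\alpha$. Since $\mathcal F$ is of finite type and $X$ is quasi-compact, $\mathcal F\subset\mathcal G_\alpha^h$ for some $\alpha$. Lemma 2.1 gives (1).

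### Finite monodromy

Under the additional hypotheses, $\operatorname{Ass}_S\mathcal F\subset\{\xi\}$. Put $K=\kappa(\xi)$. Then $\mathbb L=\mathbb L_\xi(\mathcal F)$ is a local system of $K^s$-vector spaces.

The space $\overline Z_\xi$ is the limit of the preimages $Z'$ of $Z$ in the normalizations $S'$ of $S$ in finite extensions $K'/K$. A finite trivializing cover of $\mathbb L$ by quasi-compact opens descends to some $Z'$, together with its transition matrices. So $\mathbb L$ is the pullback of a local system $\mathbb L'$ on some $Z'$.

The space $Z'$ is connected and Noetherian, hence locally connected. Let $Q$ be a connected component of the covering space of bases of $\mathbb L'$. Then $Q\to Z'$ is a Galois covering whose group is the monodromy group $\Gamma$. Since $\overline Z_\xi$ is connected, $\mathbb L$ is constant if and only if $\overline Z_\xi\to Z'$ lifts to $Q$.

If $\Gamma$ is finite, then $Q$ is a finite étale cover of $Z'$, and it extends to $S'$ by (F2). The extension splits over $\overline S_\xi$, which is normal with algebraically closed function field. So a lift exists.

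Conversely, suppose a lift exists. The map $\overline Z_\xi\to Z'$ is closed and surjective. Since $S'$ is normal, its fibres are the orbits of $\operatorname{Aut}(\overline K/K')$, so the map is also open. The image of the lift is therefore open and closed in $Q$, and equals $Q$. Thus $Q$ is quasi-compact, and $\Gamma$ is finite. ∎

## 6. Proof of Theorem 3

### Vanishing

Filter $M$ with quotients $A/P'$, where $P'\in\operatorname{Supp}M$. If $I\subset P'$, or if $\kappa(P')$ has positive characteristic, then $\widetilde{A/P'}$ is acyclic by (F1) or (F3).

Otherwise $P'$ contains some $P\in\mathcal P(M)$, and $\widetilde{A/P'}$ is supported on $V(I+P)\subset Z_M$. For a prime number $p$, consider
$$0\to A/P'\xrightarrow{\,p\,}A/P'\to A/(P'+pA)\to0 .$$
By (F1) and (F3), $p$ acts bijectively on $H^q(X,\widetilde{A/P'})$ for $q\ge1$. So this group equals $H^q(Z_M,\widetilde{A/P'}\otimes\mathbb Q)$.

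It vanishes above the rational cohomological dimension of $Z_M$, and in particular for $q>\dim Z_M$. If $A/P$ is local, it vanishes for all $q\geq 1$, because $V(I+P)$ has one closed point. This proves all the vanishing assertions.

### Non-vanishing

Let $P\in\mathcal P(M)$ and $K=\kappa(P)$. Choose an $A$-linear map $M\to K$ and an element $m\in M$ mapping to $1$. Take $W,g,U$ as in §3. The section $(2\omega+h)m$ of $\widetilde M$ over $U$ gives morphisms
$$\mathbb Z_U\longrightarrow\widetilde M\longrightarrow\widetilde K\xrightarrow{\ \lambda\ }K_{U\cap W}$$
whose composite is the canonical map. Consequently:

$(*)$ If $H^q(X,\mathbb Z_U)\to H^q(W,\mathbb Q_{U\cap W})$ is nonzero, then $H^q(X,\widetilde M)\ne0$.

For a function $b$, let $\theta(b)=\partial(1)\in H^1(\mathbb Z_{D(b(1-b))})$ be the class defined by the cover $D(b),D(1-b)$. These classes are compatible with pullback.

**Proof of (a).** If $A/P$ is not local, choose $W$ and $b$ as in (3.1). Then $\theta(b)$ has nonzero image in $H^1(W,\mathbb Q_{U\cap W})$, and $(*)$ applies.

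**Proof of (b).** Choose $P$ and an irreducible closed set $W\subset V(I+P)$ of dimension $d=\dim Z_M$. Give $W$ its reduced structure. By Noether normalization, there are $b_1,\dots,b_d\in A$ defining a finite surjection $f:W\to\mathbb A^d$ over the ground field.

For $1\le q\le d$, take $g=\prod_{i\le q}b_i(1-b_i)$ and consider
$$\theta(b_1)\cup\dots\cup\theta(b_q)\in H^q(X,\mathbb Z_U).$$
By $(*)$, it suffices to show that its image in $H^q_{\text{ét}}(W,\mathbb Q_{U\cap W})$ is nonzero. That image is the pullback of
$$\theta=\theta(t_1)\cup\dots\cup\theta(t_q)\in H^q_{\text{ét}}(\mathbb A^d,\mathbb Q_\Omega),\qquad \Omega=D\Big(\prod_{i\le q}t_i(1-t_i)\Big).$$

The sheaf $\mathbb Q_\Omega$ is resolved by the tensor product, over $i\leq q$, of the complexes
$$\mathbb Q\longrightarrow\mathbb Q_{\{t_i=0\}}\oplus\mathbb Q_{\{t_i=1\}} .$$
Its terms are sums of constant sheaves on affine subspaces. These are acyclic, because a normal Noetherian scheme has no higher étale cohomology with coefficients in the constant sheaf $\mathbb Q$ [De, (2.1)].

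So $R\Gamma_{\text{ét}}(\mathbb A^d,\mathbb Q_\Omega)$ is the tensor product of $q$ copies of the diagonal map $[\mathbb Q\to\mathbb Q^2]$, compatibly with cup products. Each $\theta(t_i)$ is nonzero by the argument for (3.1), so it generates the $H^1$ of its factor. Hence $\theta\neq0$.

It remains to show that $f^*$ is injective. Let $f':W'\to\mathbb A^d$ be the normalization in a finite normal extension containing the function field of $W$. Its automorphism group acts transitively on geometric fibres, so the invariants of $f'_*\mathbb Q$ are $\mathbb Q$. Averaging therefore splits the map of étale sheaves $\mathbb Q\to f_*\mathbb Q$. Since $f$ is finite,
$$Rf_*\mathbb Q_{U\cap W}=f_*\mathbb Q\otimes\mathbb Q_\Omega .$$
So $f^*$ is split injective.

**Proof of (c).** The functor $H^c(Z_M,-)$ on sheaves of $\mathbb Q$-vector spaces is nonzero and right exact, and it commutes with direct sums. Every such sheaf has a finite filtration whose quotients are supported on irreducible components $W$. Every such sheaf on $W$ is a quotient of a direct sum of sheaves $\mathbb Q_{D(g)\cap W}$.

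Hence $H^c(W,\mathbb Q_{U\cap W})\neq0$ for some component $W\subset V(I+P)$, with $P\in\mathcal P(M)$, and some $U=D(g)$. Constant sheaves on $W$ are flasque, so $U\cap W$ is neither empty nor all of $W$. Thus Proposition 3.1 applies.

The map $\widetilde{M_P}\to\widetilde K\to K_{U\cap W}$ is a surjection of sheaves of $\mathbb Q$-vector spaces. They are supported on $Z_M$, because a power of $P$ kills $M_P$. Right exactness gives
$$H^c(X,\widetilde M)_P=H^c(X,\widetilde{M_P})\ne0 .\qquad∎$$

## 7. Proof of Theorem 4

Fix a nonzero $\varpi\in\mathfrak m_V$. We use the following from [K, §3]; see also [GKU, §7].

- We have $\mathcal A=B[1/\varpi]$, where $B$ is flat and of henselian finite presentation over $V$.
- There is a finite injection $V\{t\}=V[t_1,\dots,t_d]^h\to B$. The ring $V\{t\}$ is a domain, and $\dim B/\mathfrak m_VB=d$.
- The space $\mathcal X$ is the limit of the admissible blow-ups of $\operatorname{Sph}B$. Its structure sheaf is the colimit of theirs, with $\varpi$ inverted.

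For a chart $\operatorname{Sph}B'$ of such a blow-up, $B'[1/\varpi]$ is ind-étale over $\mathcal A$ and so has dimension at most $d$. Hence the blow-ups are Noetherian spaces of dimension at most $d$. Passing to the limit [St, 0A37] gives $H^q(\mathcal X,\mathcal O)=0$ for $q>d$.

Fix a nonzero $a\in\varpi V$ and put $g_i=t_i(1-t_i)$. Let $\omega_i\in\varpi\mathcal O(D(g_i))$ be the root of $T^2+g_iT-a$. Using the cover $D(t_i),D(1-t_i)$, set
$$\sigma_i=\partial(\omega_i)\in H^1(\operatorname{Sph}B,\mathcal O).$$
We will detect the products of these classes on a torus of absolute values.

Sets of absolute values carry the topology of pointwise convergence. Given a compact set of absolute values on a field, the set of their extensions to an algebraic extension is compact Hausdorff. If the extension is normal, the original set is the quotient by the automorphism group.

**Step 1: a torus.** Let $E_0=k(w_1,\dots,w_d)$ be a rational function field, and put
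$$E=E_0[t_1,\dots,t_d]\big/\big(t_i(1-t_i)-a/w_i+w_i\big)_{i}.$$
Thus $w_i^2+g_iw_i=a$. For $r\in[|a|,1]^d$, give $E_0$ the Gauss absolute value with $|w_i|=r_i$. Let $J$ be the set of $i$ for which $r_i$ is an endpoint.

For $i\notin J$ we have $|a/w_i-w_i|<1$. So the equation for $t_i$ has two roots in the completion of $E_0$, one with $|t_i|<1$ and one with $|t_i-1|<1$.

For $i\in J$, let $u_i$ be whichever of $w_i$ and $a/w_i$ has absolute value $1$. The residue field of $E_0$ is a rational function field in the $\bar u_i$ over a subfield. The equations reduce to $\bar t_i(1-\bar t_i)=\pm\bar u_i$, and these define an extension of degree $2^{|J|}$.

Taking $|J|=d$ shows that $E$ is a field. In general, the Gauss absolute value has exactly $2^{d-|J|}$ extensions to $E$. They are distinguished by the elements $e_i\in\{0,1\}$ with $|t_i-e_i|<1$, for $i\notin J$.

Let $\mathbb T$ be the circle obtained from two copies of $[|a|,1]$, labelled $e=0,1$, by identifying corresponding endpoints. Let $\Sigma$ be the set of all the extensions above, as $r$ varies. The maps $c_i=(r_i,e_i):\Sigma\to\mathbb T$ give a continuous bijection $\Sigma\to\mathbb T^d$. It is a homeomorphism, since $\Sigma$ is compact.

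**Step 2: passing to $B$.** The ring $B_1=V[t,w]\subset E$ is finite over $V[t]$, and every $\nu\in\Sigma$ is bounded by $1$ on it. By mapping to the completion of $E$, each $\nu$ extends to a multiplicative seminorm, bounded by $1$, on
$$B_1^h=B_1\otimes_{V[t]}V\{t\}.$$
The extension is continuous in $\nu$, because $B_1$ is $\varpi$-adically dense in $B_1^h$.

The domain $V\{t\}$ is algebraic over $V[t]$, so each of these seminorms has zero kernel on it. The seminorms therefore extend to $B_1^h\otimes_{V\{t\}}\operatorname{Frac}V\{t\}$, which is a finite algebra over a field. Their kernels are locally constant in $\nu$, as one sees by evaluating on idempotents. Since $\Sigma$ is connected, the kernels are all equal.

So $\Sigma$ may be viewed as a compact set of absolute values on a single field $F$ containing $E$ and $V\{t\}$. Extend the inclusion of $V\{t\}$ to a map $B\to\overline F$, where $\overline F$ is an algebraic closure. Let $\overline\Sigma$ be the set of all extensions to $\overline F$ of members of $\Sigma$. By integrality, they are bounded by $1$ on the image of $B$.

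For a finite group acting on a compact Hausdorff space, the rational cohomology of the quotient injects into that of the space. Passing to the limit over finite normal extensions of $F$ gives an injection
$$H^*(\mathbb T^d,\mathbb Q)\hookrightarrow H^*(\overline\Sigma,\mathbb Q).\tag{7.1}$$

**Step 3: a space mapping to $\mathcal X$.** Let $\mathcal R$ be the spectral space of valuation rings of $\overline F$ that contain the image of $B$. Its basic opens are the sets $\{R:f_1,\dots,f_m\in R\}$. Let $\mathcal V\subset\mathcal R$ consist of those $R$ that are contained in the valuation ring $R_\nu$ of some $\nu\in\overline\Sigma$. A valuation ring has at most one overring of height one, so $\nu$ is unique. This defines a map $p:\mathcal V\to\overline\Sigma$.

If $N\subset\overline\Sigma$ is closed, then $p^{-1}N$ is closed in $\mathcal R$. Indeed, suppose $R\notin p^{-1}N$. For each $\nu\in N$ there is $f\in R$ with $|f|_\nu>1$. By compactness finitely many such $f$ suffice, and they define a neighbourhood of $R$ disjoint from $p^{-1}N$.

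So $p$ is continuous. Its fibre over $\nu$ is the closure of $R_\nu$, which is irreducible. By continuity of cohomology for spectral spaces [St, 0A37],
$$(R^jp_*\mathbb Q)_\nu=\varinjlim_NH^j(p^{-1}N,\mathbb Q)=H^j(p^{-1}(\nu),\mathbb Q),$$
where $N$ runs over the closed neighbourhoods of $\nu$. Hence $Rp_*\mathbb Q=\mathbb Q$. With (7.1) we obtain an injection
$$H^*(\mathbb T^d,\mathbb Q)\hookrightarrow H^*(\mathcal V,\mathbb Q).\tag{7.2}$$

For $R\in\mathcal V$, the map $\operatorname{Spec}R\to\operatorname{Spec}B$ lifts uniquely to every admissible blow-up. Suppose it lands in a chart $\operatorname{Spec}C$; this is an open condition on $R$. The ring $R$ is henselian, since $\overline F$ is algebraically closed, and $\varpi\in\mathfrak m_R$. So $C\to R$ extends uniquely to each étale neighbourhood $C'$ of $V(\varpi)$.

Since $C'$ is finitely generated over $C$, the resulting map $C'\to\overline F$ is locally constant in $R$. We obtain a morphism of ringed spaces
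$$\rho:(\mathcal V,\overline F)\longrightarrow(\mathcal X,\mathcal O),$$
where $\overline F$ is viewed as a constant sheaf.

**Step 4: the classes.** The preimage in $\mathcal V$ of $D(t_i-e)$ is $U_{i,e}=\{R:t_i-e\in R^\times\}$. On $U_{i,0}\cap U_{i,1}$, the two roots $w_i$ and $-w_i-g_i$ lie in $R$. Their sum is a unit and their product is not, so exactly one of them is a unit. The other is the image of $\omega_i$.

Let $\delta_i$ be the function on this intersection that equals $1$ where $w_i$ is a unit, and $0$ elsewhere. Then
$$\rho^*\omega_i=w_i-(2w_i+g_i)\delta_i .\tag{7.3}$$
Here $2w_i+g_i=w_i+a/w_i\neq0$.

Let $m_e\in\mathbb T$ be the point $r=|a|^{1/2}$ on the copy labelled $e$. The map $c_ip$ sends $U_{i,e}$ into $\mathbb T\setminus\{m_e\}$. Moreover $|w_i|=1$ where $\delta_i=1$, and $|w_i|=|a|$ where $\delta_i=0$. So $\delta_i$ is the pullback of the indicator function of one component of $\mathbb T\setminus\{m_0,m_1\}$.

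Therefore $\theta_i=\partial\delta_i$ is the pullback under $c_ip$ of a generator of $H^1(\mathbb T,\mathbb Z)$. By (7.2),
$$\theta_1\cup\dots\cup\theta_q\neq0\quad\text{in }H^q(\mathcal V,\mathbb Q)\qquad(1\le q\le d).$$

If $\operatorname{char}k=0$, then (7.3) gives
$$\rho^*(\sigma_1\cup\dots\cup\sigma_q)=(-1)^q\prod_{i\le q}(2w_i+g_i)\cdot\theta_1\cup\dots\cup\theta_q\neq0$$
in $H^q(\mathcal V,\overline F)$. So $\sigma_1\cup\dots\cup\sigma_q$ is nonzero both on $\operatorname{Sph}B$ and on $\mathcal X$. This proves (b).

For (a), let $\mathcal L$ be the line bundle on $\mathcal X$ with transition function $\omega_1+g_1$. The pullback of this function is $(w_1+g_1)u^{\delta_1}$, where $u=-w_1^2/a$. Since $u$ is not a root of unity, there is a homomorphism $\overline F^\times\to\mathbb Q$ with $u\mapsto1$. It sends the class of $\rho^*\mathcal L$ to $\theta_1\ne0$. So $\rho^*\mathcal L$ is not constant. But the sheaf associated with any $\mathcal A$-module pulls back to a constant sheaf. ∎

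**Corollary 7.1.** *Let $(A,I)$ be any henselian pair with $A$ a domain of characteristic zero and $I\ne0$. Let $B$ be flat and of henselian finite presentation over $A$, and let $\mathfrak p\in V(I)$. Then*
$$H^q(\operatorname{Sph}B,\mathcal O)\ne0\qquad\text{for }1\le q\le d=\dim\big(B\otimes_A\kappa(\mathfrak p)\big).$$

*Proof.* We use the reductions of [GKU, §§4–5]. They express $\operatorname{Sph}B$ as a limit of spaces $\operatorname{Sph}B_\lambda$ over Noetherian bases $A_\lambda$, with a compatible nonzero element $a\in I$ and compatible elements $t_1,\dots,t_d\in B_\lambda$. For each $\lambda$ they give an injective adic map from $A_\lambda$ to a complete discrete valuation ring $V$, such that $V\{t\}\to(B_\lambda\otimes_{A_\lambda}V)^h$ is finite and injective.

The class $\sigma_1\cup\dots\cup\sigma_q$ is defined on each $\operatorname{Sph}B_\lambda$ and is compatible with base change. It is nonzero over $V$ by Step 4, so it is nonzero for every $\lambda$. It is therefore nonzero in
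$$H^q(\operatorname{Sph}B,\mathcal O)=\varinjlim_\lambda H^q(\operatorname{Sph}B_\lambda,\mathcal O).\qquad∎$$

## References

Numbering in [D1] and [D2] refers to the arXiv versions.

[BBT] B. Bakker, Y. Brunebarbe, J. Tsimerman, *o-minimal GAGA and a conjecture of Griffiths*, Invent. Math. 232 (2023), 163–228.

[De] C. Deninger, *A proper base change theorem for non-torsion sheaves in étale cohomology*, J. Pure Appl. Algebra 50 (1988), 231–235.

[D1] S. Devadas, *Henselian schemes in positive characteristic*, arXiv:2212.08644.

[D2] S. Devadas, *GAGA for Henselian schemes*, J. Inst. Math. Jussieu (2025), arXiv:2306.01722.

[dJ] A. J. de Jong, *No Theorem B for henselian affine schemes*; *Thm B for hens sch in pos char*; *Coh proper henselian schemes*, Stacks Project Blog, 2018–2019.

[GKU] Y. Gongyo, F. Kato, T. Uchiba, *Non-vanishing of the structure-sheaf cohomology of affine henselian schemes and henselian affinoids*, arXiv:2609.30851.

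[GS] S. Greco, R. Strano, *Quasicoherent sheaves over affine Hensel schemes*, Trans. Amer. Math. Soc. 268 (1981), 445–465.

[K] F. Kato, *On henselian rigid geometry*, arXiv:1702.00679.

[St] The Stacks Project Authors, *The Stacks Project*, cited by tag.
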